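\documentclass{amsart}
\numberwithin{equation}{section}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Sub}{{\rm Sub}}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\ad}{{\rm ad}}
\newcommand{\End}{{\rm End}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\gf}{{\mathfrak g}}
\newcommand{\hf}{{\mathfrak h}}
\newcommand{\mf}{{\mathfrak m}}
\newcommand{\nf}{{\mathfrak n}}
\newcommand{\rf}{{\mathfrak r}}
\newcommand{\sfr}{{\mathfrak s}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\du}{{\rm d}}
\let\ol=\overline

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

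\begin{document}

\title[Distal subspaces of the space of closed subgroups]{Distal subspaces, homogeneity and entropy for actions of automorphisms on the space of closed subgroups of Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected Lie group with radical $R$, and let an automorphism $T$ of $G$ act on the Chabauty space ${\rm Sub}_G$ of closed subgroups. We study all the closed invariant subspaces on which $T$ acts distally, and prove a dichotomy. If $T$ generates a relatively compact group of automorphisms of $G/R$, these subspaces are exactly the unions of minimal inverse limits of nilsystems, whose step is bounded in terms of $\dim G$. Otherwise ${\rm Sub}_G$ contains the product of one fixed rotation with every compact metrisable dynamical system. In the first case we show that, up to a compact group of automorphisms, every minimal set and every ergodic measure lies in a space of marked lattices of a nilpotent group. We deduce a Ratner theorem on ${\rm Sub}_G$ and finiteness of topological entropy for solvable groups, a formula for the entropy for vector groups, and a cocompactness theorem for invariant random subgroups.
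\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A homeomorphism $T$ of a compact metric space $(X,\varrho)$ is \emph{distal} if $\inf_{n\in\Z}\varrho(T^nx,T^ny)>0$ whenever $x\ne y$. The basic algebraic examples are the \emph{nilsystems}. A nilsystem of step at most $s$ is a translation on $F/\Sigma$, where $F$ is a nilpotent Lie group of class at most $s$ and $\Sigma$ is a cocompact discrete subgroup (see \cite{AGH, HK}). By Furstenberg's theorem \cite{Fu2}, every minimal distal system is a transfinite tower of isometric extensions. Nilsystems and their inverse limits form a small and rigid part of this class.

For a Lie group $G$, the set $\Sub_G$ of closed subgroups is a compact metrisable space in the Chabauty topology, and the automorphism group $\Aut(G)$ acts on it continuously. Shah and Yadav \cite{SY} proved, for a large class of connected Lie groups, that $T\in\Aut(G)$ is distal on $\Sub_G$, or on the subspace of abelian subgroups, only when it lies in a compact subgroup of $\Aut(G)$. Chatterjee and Shah \cite{CS} reached the same conclusion from distality on the closure $\Sub^p_G$ of the set of closed one-parameter subgroups, when $G$ is not a vector group and $T$ is distal on the maximal central torus. They ended by asking for a characterisation of distality on $\Sub_G$, or on a closed invariant subspace, with no condition on that torus. For $\Sub^p_G$ the torus was dealt with by Chatterjee, Lekharu and Shah \cite{CLS}. Related work treats discrete groups \cite{PaS} and expansive actions \cite{PrS, LS}.

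These results concern particular subspaces, on which distality forces $T$ to act through a compact group. Other subspaces behave differently. For instance, a unipotent automorphism of $\R^3$ can act on a compact family of lattices as a Heisenberg nilsystem. In this paper we treat every closed invariant subspace, for every automorphism of every connected Lie group.

Let $R$ be the radical of $G$. We say that $T$ is \emph{bounded on $G/R$} if the automorphism it induces on $G/R$ lies in a compact subgroup of $\Aut(G/R)$. This is automatic if $G$ is solvable or, more generally, amenable.

\begin{thm}\label{main}
Let $G$ be a connected Lie group of dimension $d$ and let $T\in\Aut(G)$.
\begin{enumerate}
\item Suppose $T$ is bounded on $G/R$. Then $T$ acts distally on a closed invariant subspace $X$ of $\Sub_G$ if and only if $X$ is a union of minimal subsets, each isomorphic to an inverse limit of nilsystems of step at most $d(d+1)$. A distal minimal subset which contains a compactly generated subgroup is itself a nilsystem. If $G$ is solvable, this applies to every distal minimal subset.
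\item Suppose $T$ is not bounded on $G/R$. Then there is a minimal rotation $\theta$ of a compact abelian Lie group such that, for every homeomorphism $\phi$ of a compact metric space, $\theta\times\phi$ is isomorphic to the restriction of $T$ to a closed invariant subspace of $\Sub_G$. The rotation is trivial if the eigenvalues of $\du T$ on the Lie algebra of $G/R$ are positive real numbers.
\end{enumerate}
\end{thm}

In case (2), every minimal distal metrisable system is a factor of a distal minimal subset of $\Sub_G$. Some of these systems are not uniquely ergodic \cite{Fu1}, whereas minimal inverse limits of nilsystems are. So the description in (1) holds \emph{if and only if} $T$ is bounded on $G/R$. Example \ref{ex-limit} shows that inverse limits are needed in (1).

Behind Theorem \ref{main}\,(1) is a description of all recurrent points, distal or not. Here $H\in\Sub_G$ is \emph{recurrent} under $T$ if $T^{n_j}(H)\to H$ for some integers $n_j$ with $|n_j|\to\infty$. Taking preimages identifies $\Sub_G$ with a closed invariant subspace of the Chabauty space of the universal cover, so it is enough to consider simply connected $G$. A \emph{split flow} on $G$ is a group of automorphisms $p_t=\exp tD$, $t\in\R$, where $D$ is a derivation of the Lie algebra with only real eigenvalues. The Jordan decomposition gives
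\begin{equation}\label{jordan}
T=kp,\qquad p=p_1,
\end{equation}
where $\{p_t\}$ is a split flow and the closure $K$ of $\{k^n\mid n\in\Z\}$ is a compact abelian group commuting with $\{p_t\}$.

Let $M$ be a simply connected nilpotent Lie group with a lattice $\Lambda$, and let $\Aut(\Lambda)$ be the stabiliser of $\Lambda$ in $\Aut(M)$. For $r\geq0$ put
$$
L_r=M^r\rtimes\Aut(M),\qquad \Delta_r=\Lambda^r\rtimes\Aut(\Lambda),\qquad \cL_r(M,\Lambda)=L_r/\Delta_r.
$$
A point of $\cL_r(M,\Lambda)$ is a lattice $\Lambda'$ in the $\Aut(M)$-orbit of $\Lambda$, together with $r$ marked points of $M/\Lambda'$. Let $\cL_\infty(M,\Lambda)$ be the inverse limit of these spaces. A \emph{split homogeneous flow} on $\cL_r(M,\Lambda)$ is left translation by a one-parameter subgroup of $L_r$ whose image in $\Aut(M)$ is a split flow. For $r=\infty$ it is a compatible sequence of such flows.

\begin{thm}\label{homog}
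Let $G$ be a simply connected Lie group and let $T=kp$ be bounded on $G/R$. The following hold for every $H\in\Sub_G$ which is recurrent under $T$.
\begin{enumerate}
\item The group $H^0$ is $\{p_t\}$-invariant. There is a closed $\{p_t\}$-invariant subgroup $E\supset H$ normalising $H^0$ such that $E/H$ is compact, $E=HE^0$ and $E^0/H^0$ is nilpotent.
\item $H$ belongs to a locally closed $\{p_t\}$-invariant subspace $Y$ of $\Sub_G$, on which $\{p_t\}$ is isomorphic to the restriction of a split homogeneous flow to a closed invariant subset of some $\cL_r(M,\Lambda)$. Here $M$ is the universal cover of $E^0/H^0$, and one can take $r$ to be the number of generators of $H/H^0$, finite or infinite.
\end{enumerate}
Moreover, every $T$-minimal subset of $\Sub_G$ is contained in $K(Y)$, and every ergodic $T$-invariant probability measure is carried by $K(Y)$, for one such subspace $Y$.
\end{thm}

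Theorem \ref{homog} makes the results of homogeneous dynamics available on $\Sub_G$. No non-trivial unipotent automorphism is distal on the whole of $\Sub_G$ \cite{SY}. On solvable groups such automorphisms nevertheless have the following rigidity property.

\begin{cor}\label{ratner}
Let $T$ be a unipotent automorphism of a connected solvable Lie group $G$, and let $\nu$ be an ergodic $T$-invariant probability measure on $\Sub_G$. Then there are a Lie group $F$, a lattice $\Sigma$ in $F$ and a topological embedding $F/\Sigma\to\Sub_G$ which carries the Haar measure to $\nu$ and a unipotent translation to $T$.
\end{cor}

We also obtain information on the topological entropy $h(T)$ of the action on $\Sub_G$. We write $a^+=\max(a,0)$.

\begin{thm}\label{entropy}
Let $G$ be a connected Lie group and let $T\in\Aut(G)$. Let $a_1,\dots,a_d$ be the logarithms of the absolute values of the eigenvalues of $\du T$, with multiplicity.
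\begin{enumerate}
\item If $T$ is not bounded on $G/R$, then $h(T)=\infty$.
\item If $T$ is bounded on $G/R$ and all the $a_i$ vanish, then $h(T)=0$.
\item If $G$ is solvable, then $h(T)\leq\sum_{i,j}(a_i-a_j)^++d\sum_ia_i^+$.
\item If $G=\R^d$, then
$$
h(T)=\max\Big\{\sum_{i,j\in I}(a_i-a_j)^+\ \Big|\ I\subset\{1,\dots,d\},\ \sum_{i\in I}a_i=0\Big\}.
$$
\end{enumerate}
\end{thm}

The vanishing of all the $a_i$ is equivalent to distality of $T$ on $G$ \cite{Ab}. Our last result concerns inner automorphisms. It applies to every invariant random subgroup, that is, to every conjugation-invariant probability measure on $\Sub_G$.

\begin{cor}\label{irs}
Let $G$ be a connected Lie group with nilradical $N$, and let $\nu$ be a probability measure on $\Sub_G$ invariant under conjugation by $N$. For $\nu$-almost every $H$, the group $H^0$ is normalised by $N$, and $H$ is cocompact in the closed subgroup $E$ generated by its $N$-conjugates. Moreover, $E^0/H^0$ is nilpotent.
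\end{cor}

Several of our arguments adapt known ideas. The use of recurrence in Grassmannians comes from the work of Furstenberg \cite{Fu3} and Dani \cite{Da} on the Borel density theorem. It was applied to invariant random subgroups of semisimple groups in \cite{ABB}. The closest earlier work to Theorem \ref{homog} that we know is that of Biringer, Bowen and Tamuz \cite{BBT}, on invariant random subgroups of semidirect products such as $\R^d\rtimes\SL(d,\R)$. Lemma \ref{nilp} is a variant of classical arguments of Auslander, Mostow and Wang (see \cite{Rag}). Lemma \ref{plaque} combines Furstenberg's structure theorem with the idea of plaque expansiveness of Hirsch, Pugh and Shub \cite{HPS}. Recording a sequence of parameters in the gluing of a hyperbolic surface, as in Lemma \ref{fuchs}, is familiar from constructions of invariant random subgroups.

We fix the following notation. The Lie algebras of $G$, of its radical $R$ and of its nilradical $N$ are $\gf$, $\rf$ and $\nf$. The identity component of a Lie group $H$ is $H^0$. Simply connected groups are assumed connected, and for them we identify $\Aut(G)$ with the real algebraic group $\Aut(\gf)$.

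In \S2 we determine the structure of recurrent subgroups. In \S3 we classify the distal orbit closures of split homogeneous flows and construct a family of Fuchsian groups. The results stated above are proved in \S4.

\section{Properties and structure of recurrent subgroups}

We recall some standard facts (see \cite{BP}). A sequence $H_j$ converges to $H$ in $\Sub_G$ if and only if every element of $H$ is a limit of elements $h_j\in H_j$, and every limit point of such a sequence $\{h_j\}$ lies in $H$. For a closed subgroup $J$, the space $\Sub_J$ is a closed subspace of $\Sub_G$. If $J$ is normal, taking preimages embeds $\Sub_{G/J}$ in $\Sub_G$. If $J$ is open, $H\mapsto H\cap J$ is continuous.

We use the theory of Malcev \cite[Chapter II]{Rag}. A discrete subgroup of a simply connected nilpotent Lie group is a cocompact lattice in the smallest connected subgroup containing it. Its logarithms generate a lattice in the Lie algebra of that subgroup. In a connected nilpotent Lie group the maximal compact subgroup is a central torus, and the quotient by it is simply connected.

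We also use the following theorem of Auslander \cite[Theorem 8.24]{Rag}. \emph{If $U$ is a closed connected solvable normal subgroup of a Lie group and $\Lambda$ is a discrete subgroup, then $(\ol{\Lambda U})^0$ is solvable.}

\begin{lem}\label{reduce}
Let $G$ be simply connected and let $T=kp$ be as in \eqref{jordan}.
\begin{enumerate}
\item If $T$ is bounded on $G/R$, then $\{p_t\}$ acts trivially on $G/N$.
\item The maps $T$ and $p$ have the same recurrent points in $\Sub_G$ and the same entropy. On a closed subspace invariant under $K$ and $T$, one is distal if and only if the other is.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The Jordan decomposition passes to $\gf/\rf$, so $D\gf\subset\rf$. Every derivation maps $\rf$ into $\nf$. The algebra $\gf/\nf$ is the direct sum of its centre $\rf/\nf$ and its derived algebra. The induced derivation kills the centre, preserves the derived algebra and takes values in the centre. So it is zero.

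(2) Choose a $K$-invariant metric $\varrho$ on $\Sub_G$. Then $\varrho(T^nH,T^nH')=\varrho(p^nH,p^nH')$, which gives the assertions on entropy and distality. Suppose $H$ is recurrent under $T$, say along a sequence tending to $+\infty$. The set of $\kappa\in K$ for which $(\kappa,H)$ is a limit point of $(k^n,T^nH)$ as $n\to+\infty$ is a non-empty closed subsemigroup of $K$. It therefore contains the identity, and $H$ is recurrent under $p$. The converse is proved in the same way.
\end{proof}

\begin{lem}\label{linear}
Let $A$ be an endomorphism of a finite-dimensional real vector space with only real eigenvalues, let $W$ be a subspace, and let $|n_j|\to\infty$. Suppose that every limit point of $\{e^{n_jA}W\}$ in the Grassmannian contains $W$ or is contained in $W$. Then $AW\subset W$.
\end{lem}

\begin{proof}
Comparing dimensions, we get $e^{n_jA}W\to W$. Passing to an exterior power, we may assume that $W=\R w$. Passing to a subsequence and changing the sign of $A$ if necessary, we may assume that $n_j\to+\infty$. The vector $e^{tA}w$ is a finite sum of terms $t^me^{\lambda t}w_{\lambda,m}$ with $\lambda$ real, and the coefficient of the dominant term is an eigenvector of $A$. So $e^{tA}W$ converges to an eigenline, which must be $W$.
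\end{proof}

\begin{lem}\label{nilp}
Let $M$ be a connected Lie group, $U$ a closed connected nilpotent normal subgroup, and $\Lambda$ a discrete subgroup such that $\Lambda U$ is dense in $M$. Then $\Lambda$ is nilpotent.
\end{lem}

\begin{proof}
By Auslander's theorem $M$ is solvable. Let $N_1\supset U$ be its nilradical. The maximal compact subgroup $C$ of $N_1$ is a normal torus in $M$, so it is central. Put $\Lambda_1=\Lambda\cap N_1$, so that $\Lambda/\Lambda_1$ is abelian. Let $M_1$ be the smallest connected subgroup of $N_1/C$ containing $\Lambda_1C/C$. The group $\Lambda$ acts on the Lie algebra $\mf_1$ of $M_1$ and preserves a lattice in it. So its characteristic polynomials on $\mf_1$ have integer coefficients.

By Lie's theorem $\Ad(M)$ is triangular over the complex numbers. The diagonal entries are continuous characters of $M$ which are trivial on $N_1$. A monic integer polynomial of bounded degree whose roots are all close enough to $1$ is a power of $x-1$. Hence there is a neighbourhood $O=ON_1$ of the identity such that every element of $\Lambda\cap O$ is unipotent on $\mf_1$.

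The image of $\Lambda$ is dense in the connected group $M/N_1$, and $\Lambda_1\subset O$. So $\Lambda\cap O$ generates $\Lambda$. Being triangular and generated by unipotent elements, the action of $\Lambda$ on $\mf_1$ is unipotent. Thus $M_1$ has a $\Lambda$-invariant central series on whose successive quotients $\Lambda$ acts trivially. As $C$ is central and $[\Lambda,\Lambda]\subset\Lambda_1$, the group $\Lambda$ is nilpotent.
\end{proof}

The next proposition is the main structural step. We allow several flows, for use in Corollary \ref{irs}.

\begin{prop}\label{hull}
Let $G$ be simply connected, and let $\cP\subset\Aut(G)$ be the group generated by a family of split flows, each acting trivially on $G/N$. Suppose $H\in\Sub_G$ is recurrent under the time-one map of each of these flows. Let $E$ be the closed subgroup generated by the groups $\varphi(H)$, $\varphi\in\cP$. Then $H^0$ is $\cP$-invariant and normal in $E$, the group $E^0/H^0$ is nilpotent, $E=HE^0$, and $E/H$ is compact.
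\end{prop}

\begin{proof}
\noindent{\bf Step 1:} Let $\{p_t\}$ be one of the flows and suppose $p_{n_j}(H)\to H$, with $|n_j|\to\infty$. Let $\hf$ be the Lie algebra of $H$. If $\xi_j\in p_{n_j}(\hf)$ and $\xi_j\to\xi$, then $\exp t\xi\in H$ for all $t$, so $\xi\in\hf$. By Lemma \ref{linear}, $\hf$ is invariant under the flow. Thus $H^0$ is $\cP$-invariant, and so it is normalised by every $\varphi(H)$.

Put $Q=E/H^0$, $\Gamma=H/H^0$, $M=Q^0$ and $\Lambda=\Gamma\cap M$. The group $\Gamma$ is discrete. As $\cP$ is generated by flows, it preserves each component of $Q$. For $\gamma\in\Gamma$ and $\varphi\in\cP$ put $c(\gamma,\varphi)=\gamma^{-1}\varphi(\gamma)$, and let $U$ be the closed subgroup of $Q$ generated by these elements. They lie in the image of $E\cap N$, so $U$ is nilpotent. Each is joined to the identity by a path of such elements, so $U$ is connected. The identity
$$
\delta^{-1}c(\gamma,\varphi)\delta=c(\gamma\delta,\varphi)\,c(\delta,\varphi)^{-1},\qquad\gamma,\delta\in\Gamma,
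$$
shows that $\Gamma$ normalises $U$. The group $\Gamma U$ contains every $\varphi(\Gamma)$, so it is dense in $Q$. It follows that $U$ is normal in $Q$, that $Q=\Gamma M$, and that $\Lambda U$ is dense in $M$. By Lemma \ref{nilp}, $\Lambda$ is nilpotent.

\smallskip
\noindent{\bf Step 2:} Fix $\gamma\in\Gamma$. Suppose $\cP$ acts linearly on a finite-dimensional real vector space $V$, each of the given flows having a generator with real eigenvalues. Let $f:\gamma M\to V$ be continuous and $\cP$-equivariant. We claim that
\begin{equation}\label{span}
f(\varphi(\gamma))\in{\rm span}\,f(\gamma\Lambda)\qquad\text{for all }\varphi\in\cP.
\end{equation}
Let $V_0$ be this span, and take $p_t$ and $n_j$ as in Step 1. Since $\gamma M$ is open and invariant, each element of $\gamma\Lambda$ is a limit of elements of $p_{n_j}(\Gamma)\cap\gamma M=p_{n_j}(\gamma\Lambda)$. So every limit point of $\{p_{n_j}V_0\}$ contains $V_0$. By Lemma \ref{linear}, $V_0$ is invariant under each flow, and hence under $\cP$. This proves \eqref{span}.

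\smallskip
\noindent{\bf Step 3:} We show that $M$ is nilpotent. Let $\mf$ be its Lie algebra. For $m\in\N$, apply \eqref{span} to
$$
f(g)=(1,\Ad\,g)^{\otimes m}\in(\R\oplus\End(\mf))^{\otimes m},
$$
where $\cP$ acts on $\End(\mf)$ by conjugation. We find that every polynomial on $\End(\mf)$ vanishing on $\Ad(\gamma\Lambda)$ vanishes at $\Ad(\varphi(\gamma))$. Hence $\Ad\,c(\gamma,\varphi)$ belongs to the Zariski closure of $\Ad(\Lambda)$ in $\GL(\mf)$. This Zariski closure therefore contains $\Ad(U)$, and so it contains $\Ad(M)$. It is nilpotent because $\Lambda$ is. Thus $M$ is nilpotent.

\smallskip
\noindent{\bf Step 4:} We show that $M/\Lambda$ is compact. Let $C$ be the maximal compact subgroup of $M$, and let $m\mapsto\bar m$ be the projection onto the vector group $W=M/C[M,M]$. Define $f:\gamma M\to W\oplus\R$ by $f(\gamma m)=(\bar m,1)$. Since $\varphi(\gamma m)=\gamma\,c(\gamma,\varphi)\varphi(m)$, this map is equivariant for the linear action
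$$
\varphi(w,\tau)=\big(\varphi(w)+\tau\,\ol{c(\gamma,\varphi)},\ \tau\big),
$$
in which the flows have generators with real eigenvalues. By \eqref{span}, the image of $c(\gamma,\varphi)$ in $W$ lies in the span of the image of $\Lambda$. As $\Lambda U$ is dense in $M$, this span is $W$.

A connected subgroup of the nilpotent group $M/C$ which maps onto $W$ is the whole group. So the discrete group $\Lambda C/C$ lies in no proper connected subgroup of $M/C$, and it is cocompact. Hence $E/H=Q/\Gamma=M/\Lambda$ is compact.
\end{proof}

We next pass from the group $E$ to a homogeneous space. The following form of local rigidity is classical.

\begin{lem}\label{rigid}
Let $\Lambda$ be a lattice in a simply connected nilpotent Lie group $M$ and let $\Lambda_j\to\Lambda$ in $\Sub_M$. Then for large $j$ we have $\Lambda_j=\alpha_j(\Lambda)$, where $\alpha_j\in\Aut(M)$ and $\alpha_j$ tends to the identity.
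\end{lem}

\begin{proof}
As $M$ has no small subgroups, some neighbourhood of the identity meets $\Lambda_j$ trivially for all large $j$. Take a finite presentation of $\Lambda$ such that the logarithms of the generators span the Lie algebra. Approximate the generators by elements of $\Lambda_j$. For large $j$ these satisfy the relations, and so they define a homomorphism $\Lambda\to\Lambda_j$. It extends to an endomorphism $\alpha_j$ of $M$, and $\alpha_j$ tends to the identity.

The groups $\alpha_j^{-1}(\Lambda_j)$ contain $\Lambda$ and converge to $\Lambda$. If infinitely many of them were larger than $\Lambda$, compactness of $M/\Lambda$ would give non-trivial elements of them tending to the identity. This is impossible.
\end{proof}

\begin{prop}\label{model}
Let $G$ be simply connected, let $\{p_t\}$ be a split flow acting trivially on $G/N$, and let $H$ be recurrent under $p=p_1$. Then there is a subspace $Y$ as in Theorem {\rm\ref{homog}\,(2)}. Every $p$-minimal subset of $\Sub_G$ is contained in the subspace $Y$ attached to any of its points. Every ergodic $p$-invariant probability measure is carried by one such $Y$.
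\end{prop}

\begin{proof}
Apply Proposition \ref{hull} to the flow $\{p_t\}$, and keep the notation $Q,\Gamma,M,\Lambda$ of its proof. Let $\widetilde M$ be the universal cover of $M$ and let $\widetilde\Lambda$ be the preimage of $\Lambda$, which is a lattice. Choose generators $\gamma_1,\gamma_2,\dots$ of $\Gamma$, and let $r\leq\infty$ be their number. Write $\cL_r=\cL_r(\widetilde M,\widetilde\Lambda)$. This space is locally compact even if $r=\infty$, since the maps $\cL_{i+1}\to\cL_i$ are proper.

Let $Y\subset\Sub_Q\subset\Sub_G$ consist of the closed subgroups $\Gamma'$ of $Q$ such that $\Gamma'M=Q$ and the preimage $\Lambda'$ of $\Gamma'\cap M$ in $\widetilde M$ lies in the $\Aut(\widetilde M)$-orbit of $\widetilde\Lambda$. It contains $\Gamma$ and is $\{p_t\}$-invariant. For $\Gamma'\in Y$, the preimage of $\gamma_i^{-1}\Gamma'\cap M$ in $\widetilde M$ is a coset $m_i\Lambda'$. Define
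$$
\Psi:Y\to\cL_r,\qquad\Psi(\Gamma')=(\Lambda';\ m_1\Lambda',\ m_2\Lambda',\dots).
$$
The map $\Psi$ is injective, because $\Gamma'$ is generated by its intersections with $M$ and the sets $\gamma_iM$. It is continuous, by Lemma \ref{rigid} and since the components of $Q$ are open.

It is also proper. Suppose $\Psi(\Gamma_j)$ converges, and let $\Gamma'$ be a limit point of $\{\Gamma_j\}$ in the compact space $\Sub_Q$. The preimage of $\Gamma'\cap M$ is the limit of the corresponding lattices, so it lies in the orbit of $\widetilde\Lambda$. Moreover $\Gamma'$ meets every $\gamma_iM$. Hence $\Gamma'\in Y$. Thus $\Psi$ is a homeomorphism onto a closed subset of $\cL_r$. In particular $Y$ is locally compact, and so it is open in its closure in $\Sub_G$.

Let $c_i(t)\in\widetilde M$ be the continuous lift of $\gamma_i^{-1}p_t(\gamma_i)$ with $c_i(0)=e$, and lift $p_t$ to $\widetilde M$. Then $c_i(s+t)=c_i(s)\,p_s(c_i(t))$, and
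$$
\Psi(p_t\Gamma')=\big(p_t\Lambda';\ c_1(t)\,p_t(m_1\Lambda'),\ c_2(t)\,p_t(m_2\Lambda'),\dots\big).
$$
So $\Psi$ intertwines $p_t$ with translation by $((c_i(t))_i,p_t)$, a split homogeneous flow.

Finally, let $X$ be the closure of the $p$-orbit of $H$. Then $X\subset\ol Y$, so $X\cap Y$ is a non-empty open invariant subset of $X$. If $X$ is minimal, it follows that $X\subset Y$. If $\nu$ is an ergodic measure, choose a recurrent $H$ whose orbit is dense in the support of $\nu$. Then $\nu(Y)>0$, and hence $\nu(Y)=1$.
\end{proof}

\section{Some properties of distal actions on homogeneous spaces and of Fuchsian groups}

We use the following facts about compact metric systems (see \cite{Au, Fu2}).
\begin{itemize}
\item A system is distal if and only if it is a union of distal minimal subsets. Orbit closures in a distal system are minimal by a theorem of Ellis. Conversely, two proximal points have intersecting orbit closures, and so they lie in the same minimal subset.
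\item Factors of distal systems are distal, and factor maps between minimal distal systems are open.
\item A minimal distal system $X$ has a tower of factors $X_\alpha$, indexed by the ordinals $\alpha\leq\eta$, in which $X_0$ is a point and $X_\eta=X$. Each $X_{\alpha+1}\to X_\alpha$ is an isometric extension, and $X_\alpha$ is the inverse limit of the earlier terms when $\alpha$ is a limit ordinal. The same holds for flows. In particular, a non-trivial minimal distal flow has a non-constant continuous eigenfunction.
\end{itemize}

\begin{prop}\label{distal-hom}
Let $L$ be a real linear algebraic group, let $\Delta$ be a discrete subgroup, and let $g_t=\exp t\xi$, where $\xi$ is a matrix in the Lie algebra of $L$ with only real eigenvalues. Let $X$ be the closure of the orbit of $x\in L/\Delta$ under $g=g_1$. The following are equivalent:
\begin{enumerate}
\item $X$ is compact and $g$ acts distally on it.
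\item There is a closed connected nilpotent subgroup $F$ of $L$ containing $\{g_t\}$ such that $Fx$ is compact.
\end{enumerate}
\end{prop}

The element $g$ may expand and contract some directions. We first show that a distal set cannot extend in those directions. Let $Z$ be the identity component of the centraliser in $L$ of the semisimple part of $\xi$. It contains $\{g_t\}$. The map $\Ad\,g$ is unipotent on the Lie algebra of $Z$, and it has no eigenvalue of absolute value $1$ on the quotient by that subalgebra.

\begin{lem}\label{plaque}
If {\rm(1)} holds, then $X\subset Zx$, and $X$ is compact in the topology of $Zx$ as a homogeneous space of $Z$.
\end{lem}

\begin{proof}
The system $X$ is minimal. Give $L$ a right-invariant Riemannian metric, let $\varrho$ be the induced metric on $L/\Delta$, and let $B_\varepsilon$ be the $\varepsilon$-ball about the identity in $L$.

The map $Zl\mapsto Zlg^{-1}=Zglg^{-1}$ of $Z\backslash L$ has the base point as a hyperbolic fixed point. So some neighbourhood $O$ of the base point contains no other complete orbit. Choose $\varepsilon>0$ so small that $B_\varepsilon$ projects into $O$ and $l\mapsto ly$ is injective on $B_\varepsilon gB_\varepsilon g^{-1}$ for all $y\in X$.

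Let $\pi_\alpha:X\to X_\alpha$ be the maps of the Furstenberg tower. Call $\alpha$ \emph{good} if there is $\delta>0$ such that, for $y,y'\in X$,
$$
\pi_\alpha(y)=\pi_\alpha(y'),\quad\varrho(y,y')<\delta\quad\Longrightarrow\quad y'\in(Z\cap B_\varepsilon)y.
$$
The last ordinal $\eta$ is good. Let $\alpha$ be the least good ordinal, with constant $\delta$, and suppose that $\alpha>0$.

Choose $\delta_1<\min(\varepsilon,\delta/2)$ such that $g$ maps $\delta_1$-close points of $X$ to $\delta/2$-close points. As $\pi_\alpha$ is open and $X$ is compact, there is $\delta_2>0$ with the following property: if $\pi_\alpha(y)$ and $\pi_\alpha(y')$ are $\delta_2$-close, then the $\pi_\alpha$-fibre of $y'$ has a point $\delta_1$-close to $y$.

There exist $\beta<\alpha$ and $\delta_3\in(0,\delta_1)$ such that, whenever $\pi_\beta(y)=\pi_\beta(y')$ and $\varrho(y,y')<\delta_3$, the points $\pi_\alpha(g^ny)$ and $\pi_\alpha(g^ny')$ are $\delta_2$-close for all $n\in\Z$. Indeed, if $\alpha$ is a successor, take its predecessor and use that the extension is isometric. If $\alpha$ is a limit, take $\beta$ so large that the fibres of $X_\alpha\to X_\beta$ have diameter less than $\delta_2$.

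Fix such a pair $y,y'$. For each $n$ choose $y_n$ in the $\pi_\alpha$-fibre of $g^ny'$ with $\varrho(y_n,g^ny)<\delta_1$, taking $y_0=y'$. Write $y_n=l_ng^ny$ with $l_n\in B_\varepsilon$. The points $y_{n+1}$ and $gy_n$ lie in the same $\pi_\alpha$-fibre and are $\delta$-close. Since $\alpha$ is good, $y_{n+1}=z_ngy_n$ with $z_n\in Z\cap B_\varepsilon$. By the choice of $\varepsilon$,
$$
l_{n+1}=z_n\,gl_ng^{-1},\qquad\text{and so}\qquad Zl_{n+1}=Zl_ng^{-1}.
$$
Thus $\{Zl_n\}$ is a complete orbit inside $O$, and $l_0\in Z$. This shows that $\beta$ is good, a contradiction.

Hence $0$ is good, that is, nearby points of $X$ differ by an element of $Z\cap B_\varepsilon$. So $X\cap Zx$ is open in $X$. It is invariant, since $g\in Z$, and by minimality it equals $X$. Finitely many sets $(Z\cap B_\varepsilon)y$ cover $X$, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Proposition {\rm\ref{distal-hom}}]
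Translations of compact nilmanifolds are distal \cite{AGH}, so (2) implies (1). Suppose (1) holds.

\smallskip
\noindent{\bf Step 1:} By Lemma \ref{plaque}, $\widehat X=\bigcup_{0\leq t\leq1}g_tX$ is a compact subset of the quotient of $Z$ by a discrete subgroup. It is minimal for the flow $\{g_t\}$. It is a union of the distal minimal sets $g_tX$, so $g$ is distal on it, and hence so is the flow.

The flow is $\Ad$-unipotent in $Z$. By Ratner's theorem \cite{Rat}, an ergodic invariant probability measure on $\widehat X$ is the invariant measure on a closed orbit of a closed connected subgroup $F\subset Z$ containing $\{g_t\}$. Its support is $\widehat X$, by minimality. So $\widehat X=Fx=F/\Sigma$, where $\Sigma$ is a cocompact lattice in $F$. It remains to prove that $F$ is nilpotent.

\smallskip
\noindent{\bf Step 2:} Let $R_F$ be the radical of $F$. Since $F$ is linear, $F/R_F$ has finite centre. Let $A$ be the preimage in $F$ of the product of the compact simple factors of $F/R_F$. The space $F/\ol{A\Sigma}$ is a minimal distal flow, and it is a homogeneous space of finite volume of the semisimple group $F/A$.

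Let $f$ be a continuous eigenfunction on this space. If $\{g_t\}$ projects non-trivially to a simple factor of $F/A$, the projection is unipotent and hence unbounded. By Moore's theorem \cite{Moo}, $f$ is invariant under every such factor. So $f$ is $\{g_t\}$-invariant, and hence constant. It follows that $\ol{A\Sigma}=F$.

As $A/R_F$ is compact, we get $F=A\cdot\ol{R_F\Sigma}$. So the connected group $F/A$ is a quotient of $(\ol{R_F\Sigma})^0$, which is solvable by Auslander's theorem. Therefore $F=A$, and $F/R_F$ is compact.

\smallskip
\noindent{\bf Step 3:} An $\Ad$-unipotent one-parameter subgroup of a compact semisimple group is trivial, so $\{g_t\}\subset R_F$. By minimality $R_F\Sigma$ is dense in $F$, and Auslander's theorem shows that $F$ is solvable. Now $\{g_t\}$, being $\Ad$-unipotent, lies in the nilradical $N_F$ of $F$. So $N_F\Sigma$ is dense. It is also closed, by Mostow's theorem on lattices in solvable groups \cite[Chapter III]{Rag}. Hence $F=N_F$.
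\end{proof}

The last lemma of this section is the source of the second alternative in Theorem \ref{main}. Let $\Omega=[0,1]^{\Z\times\N}$, with the shift $(\sigma s)_{n,j}=s_{n-1,j}$.

\begin{lem}\label{fuchs}
Let $g\in\PSL(2,\R)$ be hyperbolic or parabolic. There is a continuous injective map $s\mapsto\Gamma_s$ from $\Omega$ to $\Sub_{\PSL(2,\R)}$ such that each $\Gamma_s$ is discrete and non-elementary, and $g\Gamma_sg^{-1}=\Gamma_{\sigma s}$. Moreover, if an isometry of the hyperbolic plane commutes with $g$, fixes a point and conjugates some $\Gamma_s$ to some $\Gamma_{s'}$, then it is the identity.
\end{lem}

\begin{proof}
Near a boundary point not fixed by $g$, choose a closed half-plane $\Pi$ so small that the sets $g^n\Pi$ are at mutual distance at least $1$. If $g$ is hyperbolic, take $\Pi$ disjoint from the axis. Inside $\Pi$ choose closed half-planes $\Pi_j$, $j\in\N$, at mutual distance at least $1$, and continuous injective maps $z_j:[0,1]\to\partial\Pi_j$.

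For $a=(n,j)$ put $\Pi_a=g^n\Pi_j$, and let $\iota_a=\iota_a(s)$ be the half-turn about $g^nz_j(s_a)$. It exchanges the two sides of $\partial\Pi_a$. Let $\Gamma_s$ be the group generated by all the $\iota_a(s)$. Clearly $g\Gamma_sg^{-1}=\Gamma_{\sigma s}$.

Fix a point $o$ outside all the $\Pi_a$. Let $w=\iota_{a_1}\cdots\iota_{a_m}$, with $m\geq1$ and $a_i\ne a_{i+1}$. The half-planes $\iota_{a_1}\cdots\iota_{a_{i-1}}\Pi_{a_i}$, $1\leq i\leq m$, are nested. They contain $wo$ but not $o$, and their successive boundaries are at distance at least $1$. So $wo\in\Pi_{a_1}$, and $wo$ is at distance at least $m-1$ from $o$. In particular $\Gamma_s$ is the free product of the groups $\{e,\iota_a\}$.

A ball meets only finitely many $\Pi_a$, and $\iota_a(s)o$ is bounded in $s$ for each $a$. By induction on the length, only finitely many words can move $o$ by less than a given distance for some $s\in\Omega$. Each word depends continuously on $s$. Hence $\Gamma_s$ is discrete and depends continuously on $s$. It is non-elementary since it contains a non-abelian free group.

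Every involution in $\Gamma_s$ is conjugate to a generator. If it is not itself a generator, its fixed point lies in the interior of some $\Pi_a$. So the only point of $\partial\Pi_{n,j}$ fixed by an involution in $\Gamma_s$ is $g^nz_j(s_{n,j})$, and $\Gamma_s$ determines $s$.

An isometry which commutes with $g$ and fixes a point $z$ fixes all the points $g^nz$. So it is the identity, or $g$ is hyperbolic and it is the reflection in the axis. The fixed points of the involutions in all the groups $\Gamma_s$ lie on one side of the axis, which excludes the reflection.
\end{proof}

\section{Proofs of the main results}

We prove Theorem \ref{homog} first, since the other results depend on it. We finish with some examples.

\begin{proof}[Proof of Theorem {\rm\ref{homog}}]
By Lemma \ref{reduce}, $\{p_t\}$ acts trivially on $G/N$ and $H$ is recurrent under $p$. So (1) and (2) follow from Propositions \ref{hull} and \ref{model}.

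Let $X$ be $T$-minimal. The compact set $K(X)$ is $p$-invariant, so it contains a $p$-minimal set $X'$. The set $K(X')$ is closed and $T$-invariant and it meets $X$. Hence $X\subset K(X')\subset K(Y)$, for the subspace $Y\supset X'$ given by Proposition \ref{model}.

Let $\nu$ be ergodic for $T$, and let $\bar\nu$ be its average over $K$. Then $\bar\nu$ is invariant and ergodic for the group generated by $K$ and $p$. Averaging its $p$-ergodic decomposition over $K$, we see that the $K$-average of almost every ergodic component equals $\bar\nu$. Such a component is carried by some $Y$. The set $K(Y)$ is $\sigma$-compact and $K$-invariant, so $\nu(K(Y))=\bar\nu(K(Y))=1$.
\end{proof}

We need one fact about a closed subgroup $H$ of a simply connected solvable Lie group $G$. The group $H/H^0$ is the fundamental group of the solvmanifold $G/H$, so it is poly-$\Z$ of rank at most $\dim G$ (see \cite{Mos} and \cite[Chapter III]{Rag}). In particular,
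\begin{equation}\label{gens}
H/H^0\text{ is generated by at most }\dim G\text{ elements.}
\end{equation}

\begin{proof}[Proof of Theorem {\rm\ref{main}\,(1)}]
Inverse limits of nilsystems are distal, and a system is distal if and only if it is a union of distal minimal subsets. So it is enough to identify a distal minimal subset $X$. We may assume that $G$ is simply connected. Indeed, boundedness on $G/R$ is a condition on $\gf/\rf$, and the preimage of a compactly generated subgroup in the universal cover is compactly generated. Put $s=d(d+1)$.

\smallskip
\noindent{\bf Step 1:} Write $T=kp$ and fix $H\in X$. The compact set $K(X)$ is the union of the distal $T$-minimal sets $\kappa(X)$, $\kappa\in K$. So $T$ is distal on it, and by Lemma \ref{reduce} so is $p$. The closure $X'$ of the $p$-orbit of $H$ is therefore minimal and distal for $p$. By Proposition \ref{model}, $X'$ embeds in some $\cL_r(M,\Lambda)$ with $\dim M\leq d$, in such a way that $p$ becomes the time-one map of a split homogeneous flow. If $H$ is compactly generated, we take $r$ finite.

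\smallskip
\noindent{\bf Step 2:} For each finite $i\leq r$, let $x_i$ and $X_i'$ be the images of $H$ and $X'$ in $L_i/\Delta_i$. The group $L_i$ is real algebraic, and the kernel of $L_i\to\Aut(M)$ is unipotent. So the generator of the flow has real eigenvalues in any algebraic matrix realisation of $L_i$. Proposition \ref{distal-hom} gives a closed connected nilpotent group $F_i$ containing the flow such that $F_ix_i$ is compact.

Now $L_i$ embeds in a product of copies of $M\rtimes\Aut(M)$, a group of dimension at most $s$. Hence $F_i$ has class at most $s$. So $X_i'$ is an orbit closure in a nilsystem of step at most $s$.

\smallskip
\noindent{\bf Step 3:} Let $X''$ be the closure of the orbit of $(e,H)$ in $K\times X'$ under $(\kappa,H')\mapsto(k\kappa,pH')$. It is the inverse limit of its images in the nilsystems $K\times F_ix_i$. These images are orbit closures, so they are minimal nilsystems of step at most $s$ \cite[Chapter 11]{HK}. If $r$ is finite, $X''$ is one of them.

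The map $(\kappa,H')\mapsto\kappa(H')$ is a factor map from $X''$ onto $(X,T)$. A factor of a minimal inverse limit of nilsystems of step at most $s$ is again such an inverse limit \cite{HKM}. A factor of a minimal nilsystem is a nilsystem \cite[Chapter 13]{HK}. This proves the assertions, the one for solvable groups by \eqref{gens}.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main}\,(2)}]
Let $S$ be the adjoint group of $\sfr=\gf/\rf$. It is a quotient of $G$, and $\Sub_S$ embeds equivariantly in $\Sub_G$. So we may assume that $G=S$. The decomposition \eqref{jordan} holds in $\Aut(S)=\Aut(\sfr)$, with $D=\ad\,\xi$. As $T$ is not bounded, $\xi\ne0$.

\smallskip
\noindent{\bf Step 1:} We find a $D$-invariant subalgebra $\sfr_0\cong\mathfrak{sl}(2,\R)$ on which $D$ is non-zero. Write $\xi=\xi_h+\xi_n$, with commuting hyperbolic and nilpotent parts. If $\xi_n\ne0$, apply the Jacobson--Morozov theorem to $\xi_n$ in the reductive centraliser of $\xi_h$. If $\xi_n=0$, put $\xi_h$ in a maximal split abelian subalgebra and choose a restricted root which does not vanish on it. Let $\sfr_0$ be generated by a vector in that root space and its image under a Cartan involution.

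Let $S_0$ be the corresponding closed connected subgroup, and let $\pi:S_0\to\PSL(2,\R)$ be its adjoint representation. Then $p$ induces on $\PSL(2,\R)$ the conjugation by a hyperbolic or parabolic element $g$. Put $H_s=\pi^{-1}(\Gamma_s)$, with $\Gamma_s$ as in Lemma \ref{fuchs}. We have $p(H_s)=H_{\sigma s}$.

\smallskip
\noindent{\bf Step 2:} Let $K_0$ be the subgroup of $K$ acting trivially on $\sfr_0$, and let $\theta$ be the rotation of $K/K_0$ by $k$. It is minimal, and it is trivial if $k$ is. The continuous map
$$
K/K_0\times\Omega\to\Sub_S,\qquad(\kappa K_0,s)\mapsto\kappa(H_s),
$$
intertwines $\theta\times\sigma$ with $T$. We check that it is injective.

Suppose $\kappa(H_s)=H_{s'}$. As $\Gamma_s$ and $\Gamma_{s'}$ are non-elementary, the Zariski closures of $H_s$ and $H_{s'}$ both have Lie algebra $\sfr_0$. So $\kappa$ preserves $\sfr_0$ and induces an isometry of the hyperbolic plane. This isometry commutes with $g$, and it fixes a point because $\kappa$ lies in a compact group. By Lemma \ref{fuchs} it is the identity, and $s=s'$. Hence $\kappa\in K_0$, as required.

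Finally, every compact metric space embeds in $[0,1]^\N$. Sending a point to its orbit under $\phi^{-1}$ then embeds any homeomorphism $\phi$ of that space in $(\Omega,\sigma)$.
\end{proof}

\begin{proof}[Proof of Corollary {\rm\ref{ratner}}]
Pass to the universal cover, where $T=p$. By Proposition \ref{model} and \eqref{gens}, $\nu$ is carried by a subspace $Y$ which is isomorphic to a closed invariant subset of $L_r/\Delta_r$, with $r$ finite. There $T$ acts as translation by a unipotent element.

By Ratner's theorem for unipotent elements \cite{Rat, NSh}, $\nu$ corresponds to the invariant probability measure on a closed orbit $F/\Sigma$ of a closed subgroup $F$ containing that element. This orbit is the support of the measure. So it lies in the image of $Y$, and it corresponds to a subset of the support of $\nu$, which is contained in the original space $\Sub_G$.
\end{proof}

For the next proof, let $g$ be an element of a Lie group $L$ and let $\Delta$ be a discrete subgroup. Let $\chi(g)$ be the sum of $(\log|\lambda|)^+$ over the eigenvalues $\lambda$ of $\Ad\,g$. Every $g$-invariant probability measure on $L/\Delta$ has entropy at most $\chi(g)$. This follows from Bowen's computation \cite{Bo} and the variational inequality for locally compact spaces \cite{HaK}. If $L$ is connected and $\Delta$ is a lattice, the Haar measure has entropy $\chi(g)$ (see \cite[\S2.5]{Mor}).

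\begin{proof}[Proof of Theorem {\rm\ref{entropy}}]
Statement (1) follows from Theorem \ref{main}\,(2). For the remaining statements we may assume that $G$ is simply connected. By Lemma \ref{reduce}, $h(T)=h(p)$, and the eigenvalues of $p$ are the numbers $e^{a_i}$. By the variational principle, $h(p)$ is the supremum of the entropies of the ergodic $p$-invariant measures. Let $\nu$ be such a measure.

By Proposition \ref{model}, $\nu$ is isomorphic to a measure on some $\cL_r(M,\Lambda)$. The Lie algebra $\mf$ of $M$ is a $p$-invariant subquotient of $\gf$. For finite $m\leq r$, the Lie algebra of $L_m$ is an extension of a subalgebra of $\End(\mf)$ by $\mf^m$. So the image of $\nu$ in $\cL_m(M,\Lambda)$ has entropy at most
$$
\sum_{i,j}(a_i-a_j)^++m\sum_ia_i^+.
$$
The entropy of $\nu$ is the supremum of the entropies of these images. This proves (2). It also proves (3), since then $r\leq d$ by \eqref{gens}.

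Let $G=\R^d$, and choose a recurrent $H$ whose orbit is dense in the support of $\nu$. By Lemma \ref{linear}, both $H^0$ and the linear span $W$ of $H$ are $p$-invariant. The lattices in $W/H^0$ form a locally closed invariant subspace of $\Sub_G$ containing $H$. As in the proof of Proposition \ref{model}, it carries $\nu$. Let $e^{a_i}$, $i\in I$, be the eigenvalues of $p$ on $W/H^0$. The map $p$ multiplies covolumes by $\exp\sum_{i\in I}a_i$, so $\sum_{i\in I}a_i=0$ by Poincar\'e recurrence. The entropy of $\nu$ is at most the value of $\chi$ at $p\in\GL(W/H^0)$, which is $\sum_{i,j\in I}(a_i-a_j)^+$.

Conversely, suppose $\sum_{i\in I}a_i=0$. Triangularising $p$ on each generalised eigenspace, we find a $p$-invariant subspace $W$ on which the eigenvalues are $e^{a_i}$, $i\in I$. The Haar measure on the space of lattices of covolume one in $W$ is $p$-invariant, with entropy $\sum_{i,j\in I}(a_i-a_j)^+$. This proves (4).
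\end{proof}

\begin{proof}[Proof of Corollary {\rm\ref{irs}}]
Passing to preimages, we may assume that $G$ is simply connected. Let $\xi_1,\dots,\xi_m$ be a basis of $\nf$. The conjugations by $\exp t\xi_i$ form split flows which act trivially on $G/N$, and they generate the group of all conjugations by elements of $N$. By Poincar\'e recurrence, almost every $H$ is recurrent under each of their time-one maps. Now apply Proposition \ref{hull}.
\end{proof}

\begin{example}
Let $G=\R^d$ and let $T$ belong to the group $F$ of upper unitriangular matrices. The $F$-orbit of $\Z^d$ in $\Sub_G$ is the compact nilmanifold $F/(F\cap\SL(d,\Z))$, and $T$ acts on it as a nilsystem of step $d-1$. It is minimal if $1$ and the superdiagonal entries of $T$ are rationally independent.
\end{example}

\begin{example}\label{ex-limit}
Let $G=\PSL(2,\R)\times\R^2$ and $T(g,x,y)=(g,x,y+x)$. Let $\gamma_1,\gamma_2,\dots$ freely generate a discrete subgroup of $\PSL(2,\R)$, and let $1,x_1,x_2,\dots$ be rationally independent real numbers. For $y\in(\R/\Z)^\N$, let $H_y$ be generated by $(e,0,1)$ and the elements $(\gamma_i,x_i,y_i)$. These groups form a distal minimal subset of $\Sub_G$, on which $T$ is a rotation of an infinite-dimensional torus. It is not a nilsystem.

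Now let $G=\PSL(2,\R)\times\R^2/\Z^2$, and let $T$ be trivial on the first factor and hyperbolic on the second. The graphs of the homomorphisms from the free group above to $\R^2/\Z^2$ form a product of infinitely many copies of the toral automorphism. So $h(T)=\infty$, although $T$ is bounded on $G/R$.
\end{example}

\begin{example}
On $\Sub_{\R^2}$, the automorphism ${\rm diag}(2,1/2)$ has entropy $\log4$, while ${\rm diag}(2,b)$ has entropy $0$ for every $b>0$ other than $1/2$. Thus the entropy is not a continuous function of the automorphism.
\end{example}

Two questions remain open. One is to extend Theorem \ref{main} from a single automorphism to an arbitrary subgroup of $\Aut(G)$. The other is to find an exact formula for $h(T)$ for all solvable groups.

\end{document}
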